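\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bq}{\mathbf q}
\newcommand{\bb}{\mathbf b}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tq}{\tilde q}
\newcommand{\tu}{\tilde u}
\newcommand{\BD}{\mathbf{BD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dGH}{\mathrm{d_{GH}}}
\DeclareMathOperator{\diam}{diam}

\title{The Brownian disk limit of quadrangulations\\ with a simple boundary, via ear removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

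\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bettinelli, Curien, Fredes and Sep\'ulveda that uniform quadrangulations with a simple boundary, of prescribed area and perimeter, converge to the Brownian disk in the Gromov--Hausdorff topology.

Wiener's Tauberian theorem turns the known limit for general boundaries into a limit for simple boundaries, averaged over a window of sizes. A second moment bound then shows that cutting the map along one random chord performs such an average, and this cut is invisible in the limit.
\end{abstract}

\section{Introduction}

A limit theorem for an object of random size only describes an average over sizes, and the laws at individual sizes might oscillate unnoticed. For quadrangulations with a simple boundary, this was ruled out in~\cite{BCFS} by a detailed study of metric balls. The purpose of this note is to reach the same conclusion by cutting maps only at a vertex or along an edge.

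\subsection*{Plane maps}

A \emph{quadrangulation with a boundary} is a plane map in which every face has degree~$4$, except possibly a distinguished \emph{external} face. It is rooted at one of its \emph{boundary edges}, that is, the oriented edges having the external face on their right. Its \emph{area} is the number of other faces, and its \emph{perimeter} is the degree of the external face, which is even. The boundary is \emph{simple} if the contour of the external face passes at most once through each vertex. The one-edge map has a simple boundary. The one-vertex map is counted as a quadrangulation with a boundary, but not as one with a simple boundary.

\subsection*{Proving convergence at a fixed size}

A large uniform quadrangulation with a general boundary consists of a \emph{core} with a simple boundary, on which small maps are grafted~\cite{BG,CM}. The core is uniform given its area and perimeter, but these are random. Gwynne and Miller~\cite{GM} proved that it converges to the Brownian disk, and used peeling to fix the perimeter. Bettinelli, Curien, Fredes and Sep\'ulveda~\cite{BCFS} fixed both parameters by comparing hulls of balls in the two models. This requires bounds on the area, perimeter and diameter of the complement of the hull, which they obtain from a bijection with labeled trees, the Brownian snake and a resampling argument.

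Two later works treat the same difficulty for maps of the sphere. Fleurat~\cite{Fle} views it as a Tauberian problem, and solves it for models that admit monotone growth couplings. Stufler~\cite{Stu} passes to a smaller core common to both models, and uses that the translates of the limiting density of its size span a dense subspace of~$L^1$. He notes that this method does not readily apply to the setting of~\cite{BCFS}, and proposes for future work to make it apply through the largest chordless component.

From~\cite{Stu} we take the use of density in~$L^1$, here in dimension two, and he was the first to point to chords for this problem. Our main new step is to replace the common core with the removal of a \emph{single} piece cut off by a chord, which we call an \emph{ear}. The remaining map is exactly uniform given its size, provided the law is biased by the number of ears, and this number is concentrated. Chordless maps thus never have to be counted or studied.

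\subsection*{Setting and notation}

The \emph{size} of a map~$\bq$ with area~$m$ and perimeter~$2\ell$ is $|\bq|=(m,\ell)$, and we write $\ell(\bq)=\ell$. Note that we record \emph{half} the perimeter. We let $q_x$ be the number of quadrangulations with a boundary of size~$x$, and $Q_x$ be a uniform one. The symbols $\tq_x$ and $\tQ_x$ have the same meaning for simple boundaries. For $c>0$, we write $c\,\bq$ for the vertex set of~$\bq$ endowed with $c$ times the graph distance.

Throughout, $\alpha\in(0,\infty)$ is fixed, $(p_n)$ is a sequence of even positive integers with $p_n\sim2\alpha\sqrt{2n}$, and
\[
\ell_n=p_n/2,\qquad x_n=(n,\ell_n),\qquad a_n=\Big(\frac9{8n}\Big)^{1/4}.
\]

\subsection*{Scaling limit of quadrangulations with a boundary}

Let $\BD_L$ be the Brownian disk with unit area and perimeter $L>0$. We need two facts about it, both stated in \cite[Theorem~1 and Proposition~2]{BM}. First, if $k_m\sim L\sqrt{2m}$, then $(9/8m)^{1/4}Q_{(m,k_m)}$ converges in distribution to~$\BD_L$ for the Gromov--Hausdorff topology. By considering subsequences along which $m_n$ increases, this gives
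\begin{equation}\label{general}
a_nQ_{(m_n,k_n)}\xrightarrow[n\to\infty]{(d)}\BD_{3\alpha}\qquad\text{whenever } m_n\sim n\text{ and }k_n\sim3\ell_n .
\end{equation}
Second, $\BD_L$ is almost surely homeomorphic to the closed unit disk, a result of~\cite{Bet}. From these we derive the main theorem of~\cite{BCFS}.

\begin{thm}\label{main}
In distribution for the Gromov--Hausdorff topology,
\[
a_n\tQ_{x_n}\xrightarrow[n\to\infty]{(d)}\BD_{3\alpha}.
\]
\end{thm}

\begin{rem}
The only other facts about maps that we import are the enumeration formulas \eqref{count} and~\eqref{series}. No result of \cite{BCFS,Fle,GM,Stu} is used. In particular, the convergence of the core is not assumed.
\end{rem}

Section~\ref{secmethod} reduces the theorem to two propositions. They are proved in Sections~\ref{secgeneral} and~\ref{secear}.

\section{Method of proof}\label{secmethod}

\subsection{Counting and the window of sizes}

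Bouttier and Guitter~\cite{BG} (see also~\cite{CM}) showed that, for $m,\ell\ge1$, with $\ell\le m+1$ in the second formula,
\begin{equation}\label{count}
q_{(m,\ell)}=\frac{3^m\,(2\ell)!}{\ell!\,(\ell-1)!}\,\frac{(2m+\ell-1)!}{m!\,(m+\ell+1)!},
\qquad
\tq_{(m,\ell)}=\frac{3^{m-\ell}\,(3\ell)!}{\ell!\,(2\ell-1)!}\,\frac{(2m+\ell-1)!}{(m-\ell+1)!\,(m+2\ell)!}.
\end{equation}
Set $u(m,\ell)=12^{-m}8^{-\ell}q_{(m,\ell)}$ and $\tu(m,\ell)=12^{-m}(2/9)^{\ell}\,\tq_{(m,\ell)}$. By Stirling's formula, as $m\to\infty$, uniformly for $\ell^2/m$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{stirling}
u(m,\ell)\sim h(m,\ell),\qquad \tu(m,\ell)\sim h(m,3\ell),\qquad\text{where}\quad h(a,b)=\frac{b^{1/2}}{2\pi a^{5/2}}\,e^{-b^2/4a}.
\end{equation}

We let $s=\ell_n^{2/3}$, and work with areas within $O(s^2)$ of~$n$ and half-perimeters within $O(s)$ of $\ell_n$ or~$3\ell_n$. Since $s^2=o(n)$ and $s=o(\ell_n)$, the weights are asymptotically constant in these windows:
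\begin{equation}\label{flat}
\tu\big(n+O(s^2),\ell_n+O(s)\big)\sim u\big(n+O(s^2),3\ell_n+O(s)\big)\sim h(n,3\ell_n),
\end{equation}
uniformly once the implicit constants are fixed. We parametrize the first window by
\[
x_n(y)=x_n+\big(\lfloor s^2y_1\rfloor,\lfloor sy_2\rfloor\big),\qquad y=(y_1,y_2)\in\R^2 .
\]
Each size corresponds to a cell of Lebesgue measure~$s^{-3}$.

Fix a function~$f$ from compact metric spaces to $[0,1]$ that is $1$-Lipschitz for the Gromov--Hausdorff distance~$\dGH$, and set
\[
F_n(\bq)=f(a_n\bq)-\E[f(\BD_{3\alpha})],\qquad g_n(y)=\E\big[F_n(\tQ_{x_n(y)})\big],
\]
with $g_n(y)=0$ if no map has the required size. Then $|g_n|\le1$. Since such functions~$f$ characterize convergence in distribution, our task is to prove that $g_n(0)\to0$.

\subsection{Proof of Theorem~\ref{main} from two propositions}

\begin{prop}[Some averages vanish]\label{Paverage}
There is a random vector $\xi\in\R^2$, whose characteristic function has no zero, such that for every continuous compactly supported $\varphi\ge0$,
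\[
\int_{\R^2}g_n(y)\,\E[\varphi(y+\xi)]\dd y\xrightarrow[n\to\infty]{}0 .
\]
\end{prop}

\begin{prop}[The value at $0$ is nearly an average]\label{Pear}
There are a constant~$c$ and probability densities $(\psi_\eps)_{\eps>0}$ on~$\R^2$ such that, for every $\eps>0$,
\[
\limsup_{n\to\infty}\Big|g_n(0)-\int_{\R^2}g_n\psi_\eps\Big|\le c\,\eps^{3/4}.
\]
\end{prop}

We combine them with Wiener's theorem (\cite{Wie}, \cite[Theorem~9.5]{Rud}): if the Fourier transform of $\psi\in L^1(\R^2)$ has no zero, then the translates of~$\psi$ span a dense subspace of~$L^1(\R^2)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V$ be the set of $\psi\in L^1(\R^2)$ such that $\int g_n\psi\to0$. It is a linear subspace, and it is closed because $|g_n|\le1$. The operator $P\varphi=\E[\varphi(\cdot+\xi)]$ is a contraction of~$L^1$ that commutes with translations. By Proposition~\ref{Paverage}, linearity and density, $V$ contains $P\varphi$ for every $\varphi\in L^1$. In particular it contains all the translates of $P\varphi_0$, where $\varphi_0$ is a Gaussian density. The Fourier transform of $P\varphi_0$ has no zero, so $V=L^1(\R^2)$.

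Thus $\int g_n\psi_\eps\to0$, and Proposition~\ref{Pear} gives $\limsup_n|g_n(0)|\le c\,\eps^{3/4}$ for every $\eps>0$.
\end{proof}

\section{Comparison with general boundaries}\label{secgeneral}

This section proves Proposition~\ref{Paverage}. The vector~$\xi$ will describe how much the size of a map with a simple boundary changes when independent maps are grafted on it.

\subsection{The Boltzmann quadrangulation}

For complex $v,t$ with $|v|,|t|\le1$, let $\rho=\sqrt{1-v}$, $\sigma=\sqrt{1-t/(1+\rho)}$ and $\omega=2/(1+\sigma)$. We take principal square roots; the radicands lie in the closed right half-plane, where this branch is continuous. In these variables, the generating function computed in~\cite{BG} (see also~\cite{CM}) is
\begin{equation}\label{series}
\sum_{m,\ell\ge0}u(m,\ell)\,v^mt^\ell=\omega\Big(1-\frac{(1-\rho)(\omega-1)}{3(1+\rho)}\Big)
=\frac43\Big(1-\frac{1-t+\rho\sigma}{(1+\rho)(1+\sigma)^2}\Big),
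\end{equation}
where the last form follows from $(1+\rho)\sigma^2=1+\rho-t$. The value at $v=t=1$ is $4/3$, so we may define a random quadrangulation with a boundary~$B$ by
\[
\P(B=\bq)=\tfrac34\,12^{-m}8^{-\ell}\qquad\text{when }|\bq|=(m,\ell).
\]
Taking $v=1$ and $t\uparrow1$ in~\eqref{series} shows that $\E[\ell(B)]=1$.

Cutting a map at the pinch vertices of its boundary splits it into \emph{components}, which have simple boundaries and share out its boundary edges. Each map other than the one-vertex map is obtained exactly once by choosing the component~$\bb$ that carries the root, and grafting an arbitrary quadrangulation with a boundary in each of the $2\ell(\bb)$ external corners of~$\bb$. Grafting does not change distances within~$\bb$.

Let $C$ be the root component of~$B$, with $C=B$ if $B$ has no edge. As $8^{-\ell}(4/3)^{2\ell}=(2/9)^\ell$, we have for $x=(m,\ell)$ with $\ell\ge1$
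\begin{equation}\label{laws}
\P(|B|=x)=\tfrac34\,u(x),\qquad \P(|C|=x)=\tfrac34\,\tu(x).
\end{equation}
Given $|B|=x$, the map~$B$ has the law of~$Q_x$. Given $|C|=x$, it is a copy of~$\tQ_x$ on which $2\ell$ independent copies of~$B$ are grafted. We let $G_n(y)$ have the latter law with $x=x_n(y)$.

The size of a map with a general boundary is recorded by
\[
Y_n(\bq)=\Big(\frac{m-n}{s^2},\frac{\ell-3\ell_n}{3s}\Big)\qquad\text{when }|\bq|=(m,\ell).
\]
Note that $Y_n(G_n(y))$ is independent of the root component of~$G_n(y)$.

\begin{lemma}\label{Lsize}
There is a random vector~$\xi$, whose characteristic function has no zero, such that $Y_n(G_n(y))$ converges in distribution to $y+\xi$ for every $y\in\R^2$.
\end{lemma}

\begin{proof}
Let $(m_i,k_i)$, $1\le i\le N$, be the sizes of the grafted maps. Here $N=2(\ell_n+\lfloor sy_2\rfloor)\sim2s^{3/2}$, and
\[
Y_n(G_n(y))=y+o(1)+\sum_{i=1}^N\Big(\frac{m_i}{s^2},\frac{k_i-1}{3s}\Big).
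\]
Fix $\theta\in\R^2$ and take $v=e^{\mathrm i\theta_1/s^2}$ and $t=e^{\mathrm i\theta_2/3s}$. With $r=\sqrt{-\mathrm i\theta_1}$ and $\kappa=-\mathrm i\theta_2/3$, we have $s\rho\to r$, $s(1-t)\to\kappa$ and $s^{1/2}\sigma\to\sqrt{\kappa+r}$. Since $(1+\rho)^{-1}(1+\sigma)^{-2}=1-2\sigma+O(s^{-1})$, formula~\eqref{series} gives
\[
\E\big[v^{m_1}t^{k_1}\big]=t+\big(2(1-t)-\rho\big)\sigma+O(s^{-2}).
\]
Therefore
\[
\E\big[v^{m_1}t^{k_1-1}\big]^N\xrightarrow[n\to\infty]{}\exp\big(2(2\kappa-r)\sqrt{\kappa+r}\,\big).
\]
The limit is continuous in~$\theta$ and never zero. We conclude by L\'evy's continuity theorem.
\end{proof}

\subsection{Moving the root to the core}

Let $Q_n(y)$ be a uniform quadrangulation with a boundary of size $(n+\lfloor s^2y_1\rfloor,3\ell_n+\lfloor3sy_2\rfloor)$. By~\eqref{general}, $a_nQ_n(y)$ converges in distribution to $\BD_{3\alpha}$ for each~$y$. For $K>0$, let $S_K=[-K,K]^2$, and let $A_{n,K}$ be the set of maps having a component whose size belongs to $x_n(S_K)$.

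\begin{lemma}\label{Lreroot}
Let $K>0$, let $\varphi\ge0$ be continuous with compact support, and let $H_n$ be functions of maps, with values in $[-1,1]$, that do not depend on the root. Then
\begin{equation}\label{reroot}
\int_{S_K}\E\big[\varphi\big(Y_n(G_n(y))\big)H_n(G_n(y))\big]\dd y
=\int_{\R^2}\varphi(y)\,\E\big[(H_n\ind_{A_{n,K}})(Q_n(y))\big]\dd y+o(1).
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi(Y_n(\bq))\neq0$, then $\bq$ has area $n+o(n)$. So, for large~$n$, it has at most one component~$\bb$ with size in $x_n(S_K)$. A uniform boundary edge of~$\bq$ lies on~$\bb$ with probability $\ell(\bb)/\ell(\bq)$, and rerooting at such an edge preserves the law of~$B$. Hence
\[
\E\bigg[\varphi(Y_n(B))H_n(B)\,\frac{\ind_{\{|C|\in x_n(S_K)\}}}{\ell(C)}\bigg]
=\E\bigg[\varphi(Y_n(B))H_n(B)\,\frac{\ind_{A_{n,K}}(B)}{\ell(B)}\bigg].
\]
Sum over the values of~$|C|$ on the left and over those of~$|B|$ on the right, and divide by $\frac34s^3h(n,3\ell_n)/\ell_n$. By \eqref{laws} and~\eqref{flat}, each size receives the weight $(1+o(1))/s^3$ on the left and $(1+o(1))/(3s^3)$ on the right. These are asymptotically the measures of the corresponding cells in the two integrals of~\eqref{reroot}.
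\end{proof}

\subsection{Grafted maps are small}

The next lemma rests on the absence of cut points in the limit, an argument that appears in other forms in~\cite{GM,Fle}. Here independence makes it quick: one large grafted map is likely only if two are.

\begin{lemma}\label{Lsmall}
For every $\delta>0$, we have $\ell_n\,\P(a_n\diam B>\delta)\to0$.
\end{lemma}

\begin{proof}
Call a compact metric space $(Z,d)$ \emph{pinched} if it is the union of two closed sets $Z_1$, $Z_2$ with a common point~$o$, each containing a point at distance at least $\delta/2$ from~$o$, such that
\begin{equation}\label{pinch}
d(z_1,z_2)=d(z_1,o)+d(o,z_2)\qquad\text{for all }z_1\in Z_1,\ z_2\in Z_2 .
\end{equation}
Pinched spaces form a closed set, and none of them is homeomorphic to the disk (Appendix~\ref{app}). Let $H_n(\bq)$ be the indicator that $a_n\bq$ is pinched. By the portmanteau theorem, $\E[H_n(Q_n(y))]\to0$ for each~$y$, so both sides of~\eqref{reroot} tend to~$0$.

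Let $\pi_n$ be the probability that at least two among $\ell_n$ independent copies of~$B$ have diameter greater than $\delta/a_n$. If two of the maps grafted in $G_n(y)$ are this large, then $a_nG_n(y)$ is pinched: take for $Z_1$ one of them and for $o$ its grafting vertex. For large~$n$ and $y\in S_1$, there are at least $\ell_n$ grafted maps. So, if $0\le\varphi\le1$,
\[
\pi_n\le\E\big[\varphi\big(Y_n(G_n(y))\big)H_n(G_n(y))\big]+\E\big[1-\varphi\big(Y_n(G_n(y))\big)\big].
\]
Integrating over~$S_1$ and using Lemma~\ref{Lsize}, we get $4\limsup_n\pi_n\le\int_{S_1}\E[1-\varphi(y+\xi)]\dd y$. Letting $\varphi$ increase to~$1$ yields $\pi_n\to0$. A binomial variable with $\ell_n\to\infty$ trials is at least~$2$ with vanishing probability only if its mean tends to~$0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Paverage}]
Let $\eta_K=\int_{\R^2\setminus S_K}\E[\varphi(y+\xi)]\dd y$. The same integral over~$\R^2$ equals $\int\varphi$, so $\eta_K\to0$ as $K\to\infty$. Lemma~\ref{Lsize} and~\eqref{reroot} with $H_n=1$ give
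\[
\int_{\R^2}\varphi(y)\,\P\big(Q_n(y)\notin A_{n,K}\big)\dd y\xrightarrow[n\to\infty]{}\eta_K .
\]
Now take $H_n=F_n$. Since $\E[F_n(Q_n(y))]\to0$ for each~$y$, the right-hand side of~\eqref{reroot} is at most $\eta_K+o(1)$ in absolute value.

On the left-hand side, Lemma~\ref{Lsmall} and a union bound show that the largest diameter of a grafted map is $o(1/a_n)$ in probability. We may therefore evaluate $F_n$ at the root component of $G_n(y)$ instead, with an error $o(1)$. By independence and Lemma~\ref{Lsize}, this side is $\int_{S_K}g_n(y)\,\E[\varphi(y+\xi)]\dd y+o(1)$. Consequently
\[
\limsup_{n\to\infty}\Big|\int_{\R^2}g_n(y)\,\E[\varphi(y+\xi)]\dd y\Big|\le2\eta_K ,
\]
and we let $K\to\infty$.
\end{proof}

\section{Removing an ear}\label{secear}

This section proves Proposition~\ref{Pear}. We use the standard fact that marking a map hardly biases it when the number of possible marks is concentrated; see~\cite{BJM} for marked vertices.

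\subsection{Counting ears}

Fix $\eps>0$ and write $X_n=\tQ_{x_n}$. A \emph{chord} of~$X_n$ is an edge that is not on the boundary but whose endpoints are. It cuts $X_n$ into two quadrangulations with simple boundaries, which we root at the chord. Their sizes add up to $x_n+e$, where $e=(0,1)$. Such a side is an \emph{ear} if its size belongs to
\[
W_n=\big\{(m,k)\,:\,\eps^2s^2<m\le2\eps^2s^2,\ \ \eps s<k\le2\eps s\big\},
\]
and the other side is then its \emph{remainder}. We take $n$ so large that two ears have total area less than~$n$, and we let $T_n$ be the number of ears of~$X_n$.

A map of size~$x_n$ with a marked ear of size~$z$ amounts to three independent choices: the ear, the remainder, and one of the $2\ell_n$ positions of the root. Moreover, by~\eqref{flat}, uniformly in $z\in W_n$,
\[
\frac{\tq_z\,\tq_{x_n-z+e}}{\tq_{x_n}}=\frac92\,\tu(z)\,\frac{\tu(x_n-z+e)}{\tu(x_n)}\sim\frac92\,\tu(z).
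\]
So, for every bounded function~$\Phi$,
\begin{equation}\label{first}
\E\Big[\sum_{\text{ears}}\Phi(\text{ear},\text{remainder})\Big]
=9\ell_n\sum_{z\in W_n}(1+o(1))\,\tu(z)\,\E\big[\Phi(\tQ_z,\tQ_{x_n-z+e})\big],
\end{equation}
where the two maps on the right are independent and the $o(1)$ is uniform in $z$ and~$\Phi$.

To evaluate such sums, write $x_n-z+e=x_n(y)$, so that $z=(-\lfloor s^2y_1\rfloor,1-\lfloor sy_2\rfloor)$. We have $\ell_n=s^{3/2}$ and $h(s^2a,sb)=s^{-9/2}h(a,b)$. By~\eqref{stirling}, the step function $y\mapsto9\ell_ns^3\,\tu(z)\ind_{W_n}(z)$ thus converges in~$L^1$ to
\[
\nu_\eps(y)=9\,h(-y_1,-3y_2)\,\ind_{\{\eps^2\le-y_1\le2\eps^2,\ \eps\le-y_2\le2\eps\}}.
\]
Let $M=\int\nu_\eps$ and $\psi_\eps=\nu_\eps/M$. By the same scaling property of~$h$, we have $M=\gamma\,\eps^{-3/2}$ for a constant $\gamma>0$. Also
\begin{equation}\label{mean}
\E[T_n]\sim9\ell_n\sum_{z\in W_n}\tu(z)\xrightarrow[n\to\infty]{}M .
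\end{equation}

\begin{lemma}\label{Lvar}
We have $\limsup_n\E[(T_n-M)^2]\le25M$.
\end{lemma}

\begin{proof}
Two distinct ears come from distinct chords. These do not cross, so they cut $X_n$ into three quadrangulations with simple boundaries, the \emph{middle} one being adjacent to both chords. Two ears cannot cover~$X_n$, so they are either disjoint (they share no face) or nested. In both cases the three sizes add up to $x_n+2e$, and passing from $\tq$ to~$\tu$ produces a factor $(9/2)^2$.

A map with an ordered pair of disjoint ears is determined by the two ears, the middle piece rooted at the first chord, the position of the second chord on its boundary (at most $2\ell_n$ choices), and the position of the root ($2\ell_n$ choices). By \eqref{flat} and~\eqref{mean}, the expected number of such pairs is at most
\[
(9\ell_n)^2\sum_{z,z'\in W_n}\tu(z)\,\tu(z')\,\frac{\tu(x_n-z-z'+2e)}{\tu(x_n)}=M^2+o(1).
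\]

A map with two nested ears is determined by the inner ear, of size $z\in W_n$, the middle piece rooted at the outer chord, of size $z'=(m',k')$, the position of the inner chord on its boundary (at most $2k'$ choices), the remainder of the outer ear, and the position of the root. Here $m'\le2\eps^2s^2$ and $k'\le2\eps s$, so \eqref{flat} applies again. The expected number of such unordered pairs is at most
\[
(1+o(1))\Big(9\ell_n\sum_{z\in W_n}\tu(z)\Big)\Big(9\sum_{z'}k'\,\tu(z')\Big)\le12M+o(1),
\]
because $\sum_{z'}k'\,\tu(z')=\frac43\E[\ell(C)]\le\frac43\E[\ell(B)]=\frac43$ by~\eqref{laws}.

Adding the diagonal terms, $\E[T_n^2]\le M+M^2+24M+o(1)$. We conclude with~\eqref{mean}.
\end{proof}

\subsection{Effect of the removal on the metric}

\begin{proof}[Proof of Proposition~\ref{Pear}]
A path that leaves a remainder and comes back does so through the endpoints of the chord, which are neighbors. The remainder is therefore isometrically embedded in~$X_n$, and every vertex of~$X_n$ is within distance $\diam(\text{ear})$ of it. Hence, for every $\delta>0$,
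\[
\big|F_n(X_n)-F_n(\text{remainder})\big|\le\delta+\ind_{\{a_n\diam(\text{ear})>\delta\}}.
\]
By \eqref{first} and~\eqref{laws}, the expected number of ears with $a_n\diam(\text{ear})>\delta$ is at most $(12+o(1))\,\ell_n\,\P(a_n\diam C>\delta)$. This tends to~$0$ by Lemma~\ref{Lsmall}, since $\diam C\le\diam B$. Summing the last display over the ears, and using that $\E[T_n]$ is bounded and $\delta$ is arbitrary, we obtain
\[
\E[T_nF_n(X_n)]=\E\Big[\sum_{\text{ears}}F_n(\text{remainder})\Big]+o(1)=\int_{\R^2}g_n\nu_\eps+o(1),
\]
where the second equality is~\eqref{first}. Since $g_n(0)=\E[F_n(X_n)]$ and $|F_n|\le1$, Lemma~\ref{Lvar} gives
\[
\limsup_{n\to\infty}\Big|g_n(0)-\int_{\R^2}g_n\psi_\eps\Big|\le\limsup_{n\to\infty}\E\Big|1-\frac{T_n}M\Big|\le\frac5{\sqrt M}=\frac{5}{\sqrt\gamma}\,\eps^{3/4}.\qedhere
\]
\end{proof}

\appendix
\section{Pinched spaces and the Gromov--Hausdorff topology}\label{app}

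We check the two properties used in the proof of Lemma~\ref{Lsmall}, with $\delta>0$ fixed.

Suppose that pinched spaces $Z^j=Z_1^j\cup Z_2^j$, with points~$o^j$, converge to~$Z$. They can all be embedded isometrically, together with~$Z$, in one compact metric space in which $Z^j\to Z$ for the Hausdorff distance \cite[Lemma~A.1]{GPW}. Along a subsequence, the sets $Z_1^j$ and $Z_2^j$, the points~$o^j$, and the two points at distance at least $\delta/2$ from~$o^j$ all converge. Identity~\eqref{pinch} passes to the limit, so $Z$ is pinched.

In a pinched space, \eqref{pinch} with $z_1=z_2$ forces $Z_1\cap Z_2=\{o\}$. Then $Z\setminus\{o\}$ is the disjoint union of two nonempty relatively closed sets. The closed disk remains connected when any one point is removed, so it is not homeomorphic to~$Z$.

\end{document}
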